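\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\CLIQUE}{\ensuremath{\mathsf{CONGESTED~CLIQUE}}\xspace}

\title{Distributed Approximation on Square Graphs\\ via a Degree Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider optimization problems on the square $G^2$ of a communication
network $G$. Bar-Yehuda, Censor-Hillel, Maus, Pai and Pemmaraju (PODC 2020)
proved that a $(1+\eps)$-approximate minimum vertex cover of $G^2$ can be found
deterministically in $O(n/\eps)$ \CONGEST rounds. We give a simpler proof.
Their iterative removal of cliques is replaced by a rule that needs no
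communication: every vertex of degree at least $1/\eps$ joins the cover. One
counting argument shows that this costs at most $\eps$ times the optimum.

We also give short proofs of stronger forms of several of their other results.
\begin{enumerate}
\item The weighted problem has a deterministic $(1+\eps)$-approximation in
$O(n/\eps)$ \CONGEST rounds and in $O(1/\eps)$ \CLIQUE rounds.
\item Minimum vertex cover on $G^2$ has a $3/2$-approximation in linear time
and a $4/3$-approximation in polynomial time.
\item Approximating minimum dominating set on $G^2$ within a factor below $5/4$
takes $\Omega(n^2/\log^2 n)$ \CONGEST rounds.
\end{enumerate}
\end{abstract}

\section{Introduction}

Suppose that the nodes of a network $G$ must solve a problem on $G^2$, the graph
that joins two distinct vertices whenever their distance in $G$ is at most two.
Bar-Yehuda, Censor-Hillel, Maus, Pai and Pemmaraju~\cite{BCMPP20} studied this
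setting for \emph{minimum vertex cover} ($G^2$-MVC) and \emph{minimum dominating
set} ($G^2$-MDS). Their main theorem \cite[Theorem~1]{BCMPP20} is a deterministic
$(1+\eps)$-approximation for $G^2$-MVC in $O(n/\eps)$ rounds of the \CONGEST
model. By comparison, collecting the whole graph at one node can take a nearly
quadratic number of rounds. The purpose of this paper is to give a simpler proof
of that theorem.

\subsection{Our contributions}

Our main contribution is the proof in Section~\ref{sec:main}, which gives the
theorem for every $\eps>0$. Vertices of degree at least $1/\eps$ join the cover.
The others send their adjacency lists to a leader, which completes the cover
optimally. The only external tool is standard communication over a BFS tree,
which the original proof uses as well.

The rest of the paper is not needed for this proof. It treats the variants of the
theorem and the other two highlighted results of~\cite{BCMPP20}.
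\begin{enumerate}
\item For weighted vertex cover ($G^2$-MWVC), a threshold on the ratio of weight
to degree gives $O(n/\eps)$ rounds, in place of $O(n\log n/\eps)$. In the \CLIQUE
it gives $O(1/\eps)$ rounds deterministically. The earlier bounds in that model,
both for the unweighted problem, are $O(\eps n+1/\eps)$ deterministically and
$O(\log n+1/\eps)$ with randomization.
\item For $\eps=1/2$ and $\eps=1/3$ the leader's task is polynomial. This gives
centralized approximation factors $3/2$ and $4/3$, in place of $5/3$.
\item A separate construction gives a near-quadratic lower bound for
approximating unweighted $G^2$-MDS within any factor below $5/4$. The earlier
thresholds are $9/8$ without weights and $7/6$ with weights.
\end{enumerate}

\subsection{Technical Challenges}

Both the original algorithm and ours choose a set $U$ with $O(n/\eps)$ incident
edges, put $V\setminus U$ in the cover, and let a leader solve the problem on
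$G^2[U]$. This outline is due to~\cite{BCMPP20}. The difficulty is to choose $U$
so that taking all of $V\setminus U$ is cheap.

In~\cite{BCMPP20}, the set $U$ is shrunk until \emph{every vertex has few
neighbors in $U$}. While some vertex has more than $1/\eps$ remaining neighbors,
those neighbors, which form a clique of $G^2$, are moved to the cover. The
analysis charges the optimum clique by clique, so the cliques must be disjoint.
The algorithm therefore iterates, updates residual degrees, and breaks symmetry
between nearby candidates.

We ask instead that \emph{every vertex of $U$ has few neighbors}. This bounds the
number of incident edges equally well, and each vertex can test it alone. For the
analysis we look only at our mistakes, the high-degree vertices that an optimal
cover omits. Their neighborhoods lie inside that cover and are automatically
disjoint. So the algorithm does not have to construct any disjoint sets, and the
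whole iterative phase can be dropped.

\subsection{Further Related Work}

We know of no proof of the main theorem other than the original one. Independent
sets of $G^2$ are classically called $2$-packings~\cite{MM75}, and it is standard
to count them through their disjoint neighborhoods. Such a count is used in
\cite[Lemma~6]{BCMPP20} to show that $V$ is a $2$-approximate cover of $G^2$,
which is the case $\eps=1$ of our Lemma~\ref{lem:degree}.

Taking the high-degree vertices and solving the remainder exactly is the pattern
of Buss's kernel for vertex cover~\cite{BG93}. Distributed versions were given by
Korhonen and Suomela~\cite{KS18} and by Ben-Basat, Kawarabayashi and
Schwartzman~\cite{BKS19}. There the degree threshold is the size of the cover
sought. Our observation is that on squares the threshold $1/\eps$, applied to
degrees in $G$, suffices for a $(1+\eps)$-approximation. The ordering in our
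weighted algorithm is the familiar greedy order for knapsack.

Our lower bound uses the two-party simulation method~\cite{PR00,CKP17} and
compares indices bit by bit, as in~\cite{ACK16,CKP17}. Four rows of vertices,
hubs, complementary sets on the two sides of the cut, and adjacency to all but one
vertex of a row already occur in the dominating set constructions
of~\cite{BCDELP19,BCMPP20}. Dufoulon et al.~\cite{DPPPR23} obtain a gap of $4$
versus $5$ for dominating set on $G$ itself. They use it for message complexity,
where a small cut is not required.

\subsection{Outline}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:dist} proves the main
theorem and then its weighted and \CLIQUE versions. Section~\ref{sec:cent} gives
the centralized algorithms, and Section~\ref{sec:mds} the lower bound.

\section{Problems \& Notation}\label{sec:notation}

Let $G=(V,E)$ have $n$ vertices. Degrees $\deg(v)$, neighborhoods $N(v)$ and
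closed neighborhoods $N[v]=N(v)\cup\{v\}$ always refer to $G$. A \emph{vertex
cover} of $G^2$ is a vertex set meeting every edge of $G^2$. A \emph{dominating
set} of $G^2$ is a vertex set within distance two in $G$ of every vertex. An
\emph{$\alpha$-approximation} is a feasible set of size, or weight, at most
$\alpha$ times the minimum. We assume that $G$ is connected and $n\ge2$. Otherwise
we treat the components separately and leave isolated vertices out of the cover.

A set $I\subseteq V$ is a \emph{packing} if the sets $N[v]$, $v\in I$, are
pairwise disjoint. Distinct vertices $u,v$ are adjacent in $G^2$ exactly when
$N[u]\cap N[v]\ne\emptyset$. Hence packings are the independent sets of $G^2$, and
\begin{equation}\label{eq:compl}
V\setminus I\text{ is a vertex cover of }G^2
\quad\Longleftrightarrow\quad I\text{ is a packing.}
\end{equation}

In the \CONGEST model, nodes have distinct $O(\log n)$-bit identifiers and each
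edge of $G$ carries $O(\log n)$ bits in each direction per synchronous round. In
the \CLIQUE, every pair of nodes has such a link. As in~\cite{BCMPP20}, local
computation is unrestricted, and each node must output whether it belongs to the
solution. We use the following textbook primitives.

\begin{fact}[Pipelining, see \cite{Peleg00}]\label{fact:pipe}
In \CONGEST, the nodes can deterministically elect a leader, build a BFS tree
rooted at it and learn $n$ in $O(n)$ rounds. Over this tree, any $M$ items of
$O(\log n)$ bits each can be collected at the leader, or broadcast from it, in
$O(n+M)$ rounds.
\end{fact}

\section{Distributed $G^2$-Minimum Vertex Cover (Algorithms)}\label{sec:dist}

\subsection{\CONGEST: $(1+\eps)$-Approximation for $G^2$-MVC}\label{sec:main}

\begin{theorem}[{\cite[Theorem~1]{BCMPP20}}]\label{thm:main}
For every $\eps>0$, a $(1+\eps)$-approximation of $G^2$-MVC can be computed
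deterministically in $O(n/\eps)$ \CONGEST rounds on the network $G$.
\end{theorem}

\noindent\textbf{Algorithm:} Let $U=\{v\in V:\deg(v)<1/\eps\}$.
\begin{enumerate}
\item Every $v\in U$ sends the pairs $(v,u)$, $u\in N(v)$, to a leader.
\item The leader computes a largest packing $J\subseteq U$ and broadcasts it. The
output is $V\setminus J$.
\end{enumerate}

\begin{lemma}[High degrees are cheap]\label{lem:degree}
Every packing $I$ satisfies $|I\setminus U|\le\eps\,|V\setminus I|$.
\end{lemma}
\begin{proof}
Since $I$ is a packing, the sets $N(v)$ for $v\in I\setminus U$ are pairwise
disjoint subsets of $V\setminus I$. Each of them has at least $1/\eps$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness:} The leader knows $N[v]$ for every $v\in U$, so it can tell
which subsets of $U$ are packings and find $J$. By~\eqref{eq:compl}, the output is
a vertex cover of $G^2$.

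\smallskip\noindent\textbf{Runtime:} If $\eps\ge1$, then $U=J=\emptyset$ and no
communication is needed. Otherwise, after one round in which neighbors exchange
identifiers, the leader collects at most $n/\eps$ pairs and broadcasts at most $n$
identifiers. By Fact~\ref{fact:pipe} this takes $O(n/\eps)$ rounds.

\smallskip\noindent\textbf{Approximation Factor:} Let $V\setminus I$ be a minimum
vertex cover of $G^2$. Then $I$ is a packing, and so is $I\cap U$. Thus
$|J|\ge|I\cap U|$, and Lemma~\ref{lem:degree} gives
\[
|V\setminus J|\;\le\; n-|I\cap U|\;=\;|V\setminus I|+|I\setminus U|
\;\le\;(1+\eps)\,|V\setminus I|. \qedhere
\]
\end{proof}

\subsection{\CONGEST: $(1+\eps)$-Approximation for $G^2$-MWVC}\label{sec:weighted}

Now each vertex has a nonnegative weight $w(v)$ of $O(\log n)$ bits. We write
$w(X)$ and $\deg(X)$ for the sums of the weights and of the degrees over
$X\subseteq V$.

\begin{theorem}\label{thm:weighted}
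For every $\eps\in(0,1]$, a $(1+\eps)$-approximation of $G^2$-MWVC can be computed
deterministically in $O(n/\eps)$ \CONGEST rounds.
\end{theorem}

\noindent\textbf{Algorithm:} Sort the vertices by nonincreasing $w(v)/\deg(v)$,
breaking ties by identifier. Let $U$ be the shortest prefix with
$\deg(U)\ge n+n/\eps$, or $U=V$ if there is none. Run the two steps of
Section~\ref{sec:main} with this $U$, taking $J$ to be a heaviest packing in $U$.

\begin{lemma}[Low ratios are cheap]\label{lem:ratio}
Every packing $I$ satisfies $w(I\setminus U)\le\eps\,w(V\setminus I)$.
\end{lemma}
\begin{proof}
We may assume $U\ne V$. Let $\lambda$ be the ratio of the last vertex of $U$. The
neighborhoods of the vertices of $I$ are disjoint, so $\deg(I)\le n$ and therefore
$\deg(U\setminus I)\ge n/\eps$. Ratios are at most $\lambda$ outside $U$ and at
least $\lambda$ inside $U$. Hence
\[
w(I\setminus U)\le\lambda n\le\eps\lambda\deg(U\setminus I)
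\le\eps\,w(U\setminus I)\le\eps\,w(V\setminus I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The output is a cover by~\eqref{eq:compl}. The leader collects all degrees and
weights and broadcasts $U$ in $O(n)$ rounds. Degrees are less than $n$, so
$\deg(U)<2n+n/\eps$, and the two steps take $O(n/\eps)$ rounds. If $V\setminus I$
is a cover of minimum weight, then $w(J)\ge w(I\cap U)$. By Lemma~\ref{lem:ratio},
$w(V\setminus J)\le w(V\setminus I)+w(I\setminus U)\le(1+\eps)\,w(V\setminus I)$.
\end{proof}

\subsection{\CLIQUE: $(1+\eps)$-Approximation for $G^2$-MWVC}

\begin{theorem}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximation of $G^2$-MVC or $G^2$-MWVC
can be computed deterministically in $O(1/\eps)$ \CLIQUE rounds.
\end{theorem}
\begin{proof}
We implement the algorithms above, with the node of smallest identifier as leader.
The leader can tell every node its output in one round, so only the collection of
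the pairs needs attention. Without weights, each $v\in U$ has fewer than $1/\eps$
pairs and sends them directly.

With weights, every node first sends its degree and weight to all others, so all
nodes know $U$. Index the nodes $0,\dots,n-1$ by identifier. In that order, give
the nodes $v\in U$ consecutive blocks of $\deg(v)$ integers with which to number
their pairs. Pair number $j$ is sent to node $j\bmod n$. This takes one round,
because every block is shorter than $n$. Each node now holds at most
$\lceil\deg(U)/n\rceil\le3+1/\eps$ pairs and forwards them to the leader.
\end{proof}

\section{Centralized $G^2$-Minimum Vertex Cover}\label{sec:cent}

\begin{theorem}
Given $G$, one can compute a $3/2$-approximation of $G^2$-MVC in linear time and a
$4/3$-approximation in polynomial time. The former can also be computed
deterministically in $O(1)$ \CONGEST rounds.
\end{theorem}
\begin{proof}
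By the analysis in Section~\ref{sec:main}, it suffices to find a largest packing
$J$ in $U=\{v:\deg(v)<1/\eps\}$ for $\eps=1/2$ and for $\eps=1/3$.

For $\eps=1/2$, the set $U$ consists of the leaves of $G$. If $G$ is a single
edge, let $J$ be the endpoint with the smaller identifier. Otherwise two leaves
have intersecting closed neighborhoods exactly when they have the same neighbor.
So we obtain $J$ by letting each vertex that is adjacent to a leaf select one such
leaf. This takes linear time, or $O(1)$ rounds.

For $\eps=1/3$, each $v\in U$ has at most two neighbors in $G$. Its neighbors in
$G^2$ lie in the sets $N[u]$, $u\in N(v)$, which are at most two cliques of $G^2$.
Hence $G^2[U]$ is claw-free: no vertex has three pairwise nonadjacent neighbors.
A maximum independent set of a claw-free graph can be found in polynomial
time~\cite{Minty80,Sbihi80}, and this gives $J$.
\end{proof}

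\section{Distributed $G^2$-Minimum Dominating Set (Lower Bound)}\label{sec:mds}

\begin{theorem}\label{thm:mds}
Let $c<5/4$. Every \CONGEST algorithm that computes a $c$-approximation of
unweighted $G^2$-MDS with probability at least $2/3$ needs $\Omega(n^2/\log^2 n)$
rounds.
\end{theorem}

We reduce from set disjointness. Let $k=2^\ell$ with $\ell\ge1$, and let the
indices $i,j,r,s$ range over $\{0,1\}^\ell$. Alice and Bob hold $k\times k$ binary
matrices $x$ and $y$. Deciding with probability at least $2/3$ whether
$x_{ij}=y_{ij}=1$ for some $i,j$ requires $\Omega(k^2)$ bits of
communication~\cite{KS92,Razborov92}.

\medskip\noindent\textbf{The graph $G_{x,y}$:} There are four \emph{rows} of $k$
vertices each. Alice owns $A=\{a_i\}$ and $A'=\{a'_i\}$, and Bob owns $B=\{b_i\}$
and $B'=\{b'_i\}$. Each row has a \emph{hub}, adjacent to all vertices of the row
and to one new \emph{leaf}. We call the following sets of row vertices
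\emph{clauses}.
\begin{itemize}
\item \emph{Bit clauses:} for each position $t\in\{1,\dots,\ell\}$ and each
$\sigma\in\{0,1\}$,
\[
\{a_i:i_t=\sigma\}\cup\{b_i:i_t\ne\sigma\}\qquad\text{and}\qquad
\{a'_i:i_t=\sigma\}\cup\{b'_i:i_t\ne\sigma\}.
\]
\item \emph{Input clauses:} for each index $i$,
\[
\{a_r:r\ne i\}\cup\{a'_j:x_{ij}=1\}\qquad\text{and}\qquad
\{b_r:r\ne i\}\cup\{b'_j:y_{ij}=1\}.
\]
\end{itemize}
For every clause $C$ add a \emph{test} vertex $z_C$. For each player who owns a
vertex of $C$, add a \emph{port} adjacent to $z_C$ and to that player's vertices
in $C$. Finally, make Alice's ports a clique and Bob's ports a clique. The
resulting graph is connected. Apart from $z_C$ itself and ports, the vertices
within distance two of $z_C$ are exactly those of $C$.

\begin{lemma}\label{lem:gap}
$G_{x,y}^2$ has a dominating set of size at most $4$ if and only if
$x_{ij}=y_{ij}=1$ for some $i,j$.
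\end{lemma}
\begin{proof}
Suppose that $x_{ij}=y_{ij}=1$. The set $\{a_i,a'_j,b_i,b'_j\}$ meets every clause,
so it dominates the tests. It is adjacent to all four hubs, so it dominates the
hubs, rows and leaves. It is adjacent to a port of each player, so it dominates
all ports.

Conversely, let $D$ be a dominating set with $|D|\le4$. The ball of radius two
around a leaf consists of the leaf, its hub and its row. These four balls are
disjoint, so $D$ consists of one vertex from each. In particular $D$ contains no
port or test, and so it meets every clause. Replace any hub or leaf in $D$ by an
arbitrary vertex of its row. We get a set $\{a_i,a'_j,b_r,b'_s\}$ that still meets
every clause. If $i_t\ne r_t$ for some $t$, this set misses the bit clause on
$A\cup B$ with position $t$ and $\sigma=r_t$. Hence $r=i$, and likewise $s=j$. The
two input clauses of index $i$ now force $x_{ij}=y_{ij}=1$.
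\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
The vertex set does not depend on $x,y$ and has size $n=8k+12\ell+8=\Theta(k)$.
Intermediate values of $n$ are reached by giving one hub more leaves, which only
enlarges one of the four balls in Lemma~\ref{lem:gap}.

Each player simulates their own rows, hubs, leaves and ports, and the tests of
their own input clauses. Alice also simulates the tests of the bit clauses. Edges
that depend on $x$ lie within Alice's part, and those that depend on $y$ lie within
Bob's. Exactly $4\ell$ edges join the parts, one for each bit clause. So the
players can simulate $T$ rounds with $O(T\log^2 n)$ bits, and learn the size of the
output with $O(\log n)$ more. Since $4c<5$, Lemma~\ref{lem:gap} shows that a
$c$-approximation has size at most $4$ exactly when $x_{ij}=y_{ij}=1$ for some
$i,j$. Therefore $T=\Omega(k^2/\log^2 n)=\Omega(n^2/\log^2 n)$.
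\end{proof}

\end{document}
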